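\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf Neutral dilatonic naked singularities have no continuous extension in 4 or ($4+p$) dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the static, spherically symmetric, neutral dilatonic solutions with divergent curvature cannot be extended even with a merely continuous metric. This holds in the 4d Einstein frame and in ($4+p$) dimensions, for any $p$ and any collection of complete Ricci-flat internal spaces. The only members of the family that escape are the Schwarzschild brane and the static Kaluza-Klein bubble. The proof rests on an inextendibility criterion for static spacetimes which does not require spherical symmetry.
\end{abstract}

Gibbons, Horowitz, and Townsend \cite{GHT} discovered that the singular horizons of certain extreme 4d dilaton black holes become regular when the solutions are lifted to ($4+p$) dimensions. Neutral solutions behave differently. Wesson and Ponce de Leon \cite{WdL} found that their Kretschmann scalar still diverges in five dimensions, and Morris \cite{Morris} found the same for $p$ flat extra dimensions with a common scale factor. A more general result is due to Ivashchuk and Melnikov \cite{IM}, who allowed several Ricci-flat internal spaces, a sphere of any dimension, and a massless scalar field. They showed that a curvature invariant diverges except for the Schwarzschild brane and the static Kaluza-Klein bubble \cite{GP}. (The bubble occurs for $p=1$, and should be added to the one exception listed in \cite{Morris}.)

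Such calculations exclude only extensions with a twice differentiable metric, and a metric can remain continuous and nondegenerate across a curvature singularity \cite{Ori}. Sbierski \cite{Sb} proved that this does not happen in the Schwarzschild interior. His method has been carried over to the spacelike singularities of Kasner spacetimes \cite{Mie}, warped product black holes \cite{Mos,Gun}, and Vaidya spacetimes \cite{MSS}, while metrics of Kerr and Kerr-Newman type are treated in \cite{Kerr}. Minguzzi and Suhr \cite{MS}, improving on Galloway, Ling, and Sbierski \cite{GLS}, showed that a timelike geodesically complete spacetime has no continuous extension. This disposes of the repulsive dilatonic singularities. The others are timelike and are reached by freely falling observers in finite proper time, and to our knowledge the question has remained open for them, even in four dimensions. Here we exclude continuous extensions for all of the singular solutions of \cite{IM}, and hence for those of \cite{WdL,Morris}. No symmetry, field equation, or causality condition is imposed on the extension.

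The spacetime is $M=\mathbb{R}\times(2r_0,\infty)\times S^d\times\prod_iF_i$, with $r_0>0$ and $d\geq2$. The internal spaces $(F_i,h_i)$, of which there may be any finite number or none, are complete, connected, Ricci-flat Riemannian manifolds of dimensions $p_i$. We put $p=\sum p_i$ and $D=2+d+p$. With signature $(+,-,\dots,-)$, the solutions \cite{FIM,IM} of $R_{MN}=\partial_M\psi\,\partial_N\psi$, $\Box\psi=0$ are
\begin{equation}
\begin{gathered}
ds^2=A^a dt^2-A^{b-1}dr^2-r^2A^b d\Omega_d^2-\sum_iA^{a_i}h_i,\\
e^{2\psi}=A^{a_\psi},\qquad A=1-\left(\frac{2r_0}{r}\right)^{d-1},
\end{gathered}
\label{e1}
\end{equation}
where, with $\sigma=a+\sum p_ia_i$,
\begin{equation}
(d-1)b=1-\sigma,\qquad \sigma^2+(d-1)\Big(a^2+\sum_ip_ia_i^2+a_\psi^2\Big)=d.
\label{e2}
\end{equation}
The branes of \cite{Morris} have $d=2$, $a_\psi=0$, and one flat internal space. In terms of the parameters of Campanelli and Lousto \cite{CL} they have $a=m+1$, $b=n$, and $a_1=-(m+n)/p$. Their 4d Einstein frame metrics are the Fisher-Janis-Newman-Winicour solutions \cite{JNW}, which are the members of (\ref{e1}) with $d=2$ and no internal space.

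We call a solution {\it exceptional} if $a_\psi=0$ and either $a=1$ with all $a_i=0$ (the Schwarzschild brane), or $a_j=1$ for one $j$ with $p_j=1$, while $a$ and the other $a_i$ vanish (the bubble). Every other solution satisfies
\begin{equation}
a_\psi\neq0\qquad\mbox{or}\qquad\min\{a,b,a_i\}<0.
\label{e3}
\end{equation}
Indeed, if (\ref{e3}) fails, then $0\leq\sigma\leq1$ and $a^2+\sum p_ia_i^2\leq\sigma^2$, so (\ref{e2}) gives $d\leq d\sigma^2\leq d$. Equality requires that $\sigma=1$ and that only one of the exponents $a,a_i$, counted with multiplicity, be nonzero. This is the exceptional case.

A {\it continuous extension} of a smooth spacetime $M$ is a $C^1$ isometric embedding of $M$ onto a proper subset, necessarily open, of a connected manifold of the same dimension carrying a continuous Lorentzian metric. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it A solution (\ref{e1}), (\ref{e2}) which is not exceptional has no continuous extension.}
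\medskip

The idea is that near a boundary point of an extension most geodesics are almost straight, so that their conserved quantities cannot grow quickly as the point is approached. The use of nearly Minkowskian charts, and of longest curves in a cone at the boundary, comes from \cite{Sb,GLS,MS}. A Killing vector of divergent norm also underlies the obstruction in \cite{Sb,Mos,Gun}, where it is exploited through spacelike distances and global hyperbolicity. We use without further comment the standard facts about longest curves, conjugate points, and the Raychaudhuri equation for smooth metrics \cite{BEE}.

For the moment let $(M,g)$ be any smooth spacetime of dimension $D$ with a continuous extension. In a chart about a boundary point, take a nearby point of $M$ and the largest open coordinate ball about it that lies in $M$. The surface of this ball contains a point $q\notin M$. The timelike vectors at $q$ form an open set which is symmetric under $v\rightarrow-v$, so one of them points strictly into the ball. By an affine change of coordinates we can arrange that $q=0$, that $g_{MN}(0)=\eta_{MN}$, and that this vector points along $-\partial_0$. For some $0<\kappa<1$, all points of the cone
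\[
{\cal C}=\{x:\ x^0<0,\ |\vec x|<\kappa|x^0|\}
\]
sufficiently close to $q$ then belong to $M$. We call the direction of increasing $x^0$ the future, and write $|v|$ for the Euclidean norm, $|v|_\eta=\eta(v,v)^{1/2}$, and $\|\cdot\|$ for the operator norm of a matrix. Geodesics and curvature refer to the smooth structure of $M$. The components $g_{MN}$ in the chart will never be differentiated.

Fix a closed ball $P\subset{\cal C}$ centered at $(-1,\vec0)$. Choose $0<\delta_0<1$ so that $z-x$ is future timelike for $\eta$ whenever $x\in P$ and $z$ lies in the compact set $Z=\bigcup_{0\leq\delta\leq\delta_0}\delta P$. On $P\times Z$ the unit vector
\[
e=e(x,z)=\frac{z-x}{|z-x|_\eta}
\]
obeys a bound $|e|\leq\Lambda$. Now fix $0<\delta\leq\delta_0$ and put $Q=\delta P$. Let $P',Q'\subset{\cal C}$ be slightly larger concentric closed balls, still timelike separated, and let $Y\subset{\cal C}$ be a compact convex set containing them in its interior. For small $s>0$ let $g_s$ be the metric on $Y$ with components $g_{MN}(sx)$. It is isometric to $s^{-2}g$ on $sY\subset M$, and $\omega=\sup_Y\|g_s-\eta\|\rightarrow0$ as $s\rightarrow0$. The symbol $o(1)$ will refer to this limit at fixed $\delta$, and is uniform in the endpoints of the curves considered.

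When $\omega\leq1/3$, a causal vector of $g_s$ satisfies $|v|^2\leq3(v^0)^2$, and hence
\[
0\leq g_s(v,v)\leq(1+3\omega)(v^0)^2-|\vec v|^2\equiv|v|_\omega^2 .
\]
Causal curves in $Y$ therefore have bounded Euclidean length. For small $s$ the straight segment from $x\in P'$ to $z\in Q'$ is timelike. By the limit curve theorem and the upper semicontinuity of length, there is then a longest causal curve from $x$ to $z$ within $Y$. We call it a {\it maximizer} and denote its length by $\tau(x,z)$. If a point $y$ divides it into parts of lengths $\tau_1$ and $\tau_2$, then $\tau_1\leq|y-x|_\omega$ and $\tau_2\leq|z-y|_\omega$, and comparison with the straight segment gives
\[
|z-x|_\eta-o(1)\leq\tau_1+\tau_2\leq|y-x|_\omega+|z-y|_\omega\leq|z-x|_\omega .
\]
Any limit of such configurations as $s\rightarrow0$ gives equality in the reversed triangle inequality of $\eta$. By compactness, $y=x+(\tau_1/\tau)(z-x)+o(1)$. Maximizers thus stay in the interior of $Y$ for small $s$, and so they are unbroken timelike geodesics. With an affine parameter $0\leq\lambda\leq1$, every maximizer $\gamma$ satisfies
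\begin{equation}
\tau(x,z)=|z-x|_\eta+o(1),\qquad\gamma(\lambda)=x+\lambda(z-x)+o(1).
\label{e4}
\end{equation}

At fixed $s$ the maximizers form a compact family. To check this, measure $\dot\gamma$ with a smooth Riemannian metric on $M$. The geodesic equation gives $|d\ln|\dot\gamma|/d\lambda|\leq C|\dot\gamma|$ on $Y$, and $\int|\dot\gamma|\,d\lambda$ is bounded, so the velocities are bounded. A limit of maximizers is a maximizer, because $\tau$ is lower semicontinuous, as one sees by moving the ends of a timelike curve.

Equation (\ref{e4}) does not control the tangent of a maximizer at its ends, which may be highly boosted in the chart. We show next that this is rare. Given $\beta>0$, call a pair $(x,z)\in P\times Q$ {\it good} if the unit tangents $u_x,u_z$ at the ends of every maximizer from $x$ to $z$ satisfy
\begin{equation}
|u_x-e|<\beta,\qquad|u_z-e|<\beta.
\label{e5}
\end{equation}
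If $M$ obeys the timelike convergence condition, ${\rm Ric}(v,v)\geq0$ for timelike $v$, we also require of every such maximizer that
\begin{equation}
\int_0^1{\rm Ric}(\dot\gamma,\dot\gamma)\,d\lambda<1.
\label{e6}
\end{equation}
The integral is unchanged by a constant rescaling of the metric. The remaining pairs, called {\it bad}, form a closed set by the compactness just noted.

\medskip
\noindent{\bf (A)} {\it For fixed $\beta$ and $\delta$, the Lebesgue measure of the set of bad pairs tends to zero as $s\rightarrow0$.}
\medskip

To prove this, fix $x\in P$, and let $G(z)$ be the largest value of $g_s(u_z,e)$ among the maximizers from $x$ to $z$. This function is upper semicontinuous. Consider a ray $z=x+\xi e$ which meets $Q$ for $\xi_1\leq\xi\leq\xi_2$. The function $f(\xi)=\tau(x,x+\xi e)$ is increasing, since the ray is timelike. If the final point of a maximizer is moved along the ray, the first variation of its length is $g_s(u_z,e)$. Hence $f'\geq G$ wherever $f'$ exists, and by (\ref{e4})
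\[
\int_{\xi_1}^{\xi_2}G\,d\xi\leq f(\xi_2)-f(\xi_1)=\xi_2-\xi_1+o(1).
\]
The reversed Schwarz inequality gives $G\geq g_s(u_z,e)\geq g_s(e,e)^{1/2}=1+o(1)$ for every maximizer. It follows that $\int|G-1|\,d\xi=o(1)$, and integration over the rays gives $\int_Q|G-1|\,d^Dz=o(1)$. Now $g_s(u_z,e)/g_s(e,e)^{1/2}$ is the hyperbolic cosine of the rapidity between $u_z$ and $e$, and $e$ ranges over a compact set of timelike vectors. Thus $|u_z-e|<\beta$ whenever $s$ and $|G-1|$ are small enough. The second inequality of (\ref{e5}) therefore holds outside a set of $z$ of measure $o(1)$.

For (\ref{e6}) we use near equality in a volume comparison, an idea familiar from the Riemannian work of Cheeger and Colding \cite{CC}. Choose $0<\epsilon\leq1$, independent of $s$ and $x$, so that $Q^+=x+(1+\epsilon)(Q-x)$ lies in $Q'$. Let $V$ be the compact set of vectors $v$ at $x$ for which $\gamma_v(\lambda)=\exp_x(\lambda v)$, $0\leq\lambda\leq1+\epsilon$, is a maximizer ending in $Q^+$. Let $J_v(\lambda)$ be the Jacobian of $\exp_x$ at $\lambda v$, with all volumes measured by $g_s$. It is positive for $\lambda<1+\epsilon$, since a maximizer has no conjugate point before its end.

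For $v\in V$, the restriction of $\gamma_v$ to $[0,1]$ is the only maximizer from $x$ to $\gamma_v(1)$. A second one, followed by the rest of $\gamma_v$, would be a maximizer with a corner. In particular $\exp_x$ is injective on $V$. By (\ref{e4}) the set $\exp_xV$ lies within a distance $o(1)$ of $Q$, whereas $\exp_x((1+\epsilon)V)$ is all of $Q^+$. Writing $|Q|$ for the Lebesgue measure of $Q$, we obtain
\begin{equation}
\begin{gathered}
\int_VJ_v(1)\,dv={\rm vol}(\exp_xV)\leq|Q|+o(1),\\
\int_VJ_v(1+\epsilon)\,dv\geq\frac{{\rm vol}(Q^+)}{(1+\epsilon)^D}=|Q|+o(1).
\end{gathered}
\label{e7}
\end{equation}
Put $w=J_v^{1/(D-1)}$ and ${\cal R}={\rm Ric}(\dot\gamma_v,\dot\gamma_v)\geq0$. The Raychaudhuri equation gives $(\lambda w)''\leq-{\cal R}\lambda w/(D-1)$. Multiplying by $\lambda$ and integrating,
\[
-\lambda^2w'(\lambda)\geq\frac1{D-1}\int_0^\lambda\zeta^2w(\zeta){\cal R}(\zeta)\,d\zeta .
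\]
So $w$ is nonincreasing. For $1\leq\lambda<1+\epsilon$ we then have $-w'\geq w(1)I_v/[16(D-1)]$, where $I_v=\int_{1/2}^1{\cal R}\,d\lambda$. Consequently
\begin{equation}
J_v(1)-J_v(1+\epsilon)\geq w(1)^{D-2}\,[w(1)-w(1+\epsilon)]\geq\frac{\epsilon\,J_v(1)I_v}{16(D-1)}\geq0.
\label{e8}
\end{equation}
Equations (\ref{e7}) and (\ref{e8}) show that ${\rm vol}(\exp_xV)=|Q|+o(1)$, so that $\exp_xV$ covers $Q$ up to measure $o(1)$. They also show that $\int_VJ_v(1)I_v\,dv=o(1)$. Hence, outside a set of $z\in Q$ of measure $o(1)$, the maximizer from $x$ to $z$ is unique and its second half contributes less than $1/2$ to (\ref{e6}).

Both estimates are uniform in $x$. Their time reverses, with $z$ fixed and $x$ variable, control $u_x$ and the first half of the integral. Fubini's theorem completes the proof of (A).

We now bring in the conserved quantities. By a Killing tensor we mean a smooth symmetric tensor $K_{MN}$ on $M$ such that $K(u,u)$ is constant along each geodesic with affinely parametrized tangent $u$. Its trace is ${\rm tr}\,K=g^{MN}K_{MN}$. Nothing is assumed about its behavior at the boundary.

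\medskip
\noindent{\bf (B)} {\it If $M$ has a continuous extension, there is a constant $C_0\geq1$ with the following property. For every sufficiently small $\delta>0$ there are points $z_0,z_1,\dots$ with no accumulation point in $M$, and timelike geodesics $\gamma_j$ in $M$ from $z_j$ to $z_{j+1}$, with unit tangents $u_j$ and lengths $\ell_j$, such that
\begin{equation}
\ell_j\leq C\delta^j,\qquad|K(u_j,u_j)|+|{\rm tr}\,K(z_j)|\leq C\,C_0^{\,j}
\label{e9}
\end{equation}
for every Killing tensor $K$. Here $C$ may depend on $K$ and $\delta$, but not on $j$. Under the timelike convergence condition each $\gamma_j$ also satisfies (\ref{e6}).}
\medskip

The essential point is that $C_0$ does not depend on $\delta$. We first observe that there is a $\chi>0$ such that, for every $z\in Z$ and every symmetric matrix $S$,
\begin{equation}
|S(e,e)|\geq\chi\|S\|\quad\mbox{for at least half of the points }x\in P,
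\label{e10}
\end{equation}
where fractions of a set refer to Lebesgue measure. Otherwise compactness would give a $z\in Z$ and an $S$ with $\|S\|=1$ for which the polynomial $S(z-x,z-x)$ vanishes on a set of $x$ of positive measure, and this is impossible. We take
\[
\beta=\min\left\{1,\frac{\chi}{2(2\Lambda+1)}\right\},\qquad C_0=\frac{2(\Lambda+1)^2}{\chi}.
\]
Then $|u-e|<\beta$ implies $|u|\leq\Lambda+1$ and $|S(u,u)-S(e,e)|\leq\frac12\chi\|S\|$.

Given $\delta\leq\delta_0$, use (A) to choose $s_0$ so that at most $1/100$ of the pairs are bad for every $s\leq s_0$. Put $s_j=s_0\delta^j$ and $P_j=s_jP\subset M$. We call $x\in P_j$ and $z\in P_{j+1}$ {\it partners} if $(x/s_j,z/s_j)$ is good for $g_{s_j}$. A point of $P_j$ is {\it regular} if its partners make up at least $9/10$ of $P_{j+1}$ and, when $j\geq1$, at least $9/10$ of $P_{j-1}$. Each requirement fails on at most $1/10$ of $P_j$, so at least $4/5$ of $P_j$ is regular. The regular partners of a regular point therefore fill at least $7/10$ of each neighboring ball.

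Let $T_j$ be the supremum of $\|K_{MN}\|$ over the regular points of $P_j$. It is finite because $P_j$ is a compact subset of $M$. Let $z\in P_{j+1}$ be regular. Since $7/10+1/2>1$, it has a regular partner $x\in P_j$ for which the inequality in (\ref{e10}) holds with $S=K_{MN}(z)$. Conservation along a maximizer from $x$ to $z$ gives
\[
\tfrac12\chi\|K(z)\|\leq|K(u_z,u_z)|=|K(u_x,u_x)|\leq(\Lambda+1)^2T_j .
\]
Thus $T_{j+1}\leq C_0T_j$. Now take any regular $z_0\in P_0$, let $z_{j+1}\in P_{j+1}$ be a regular partner of $z_j$, and join them by a maximizer $\gamma_j$. The $z_j$ tend to $q$, so they have no accumulation point in $M$. The bounds (\ref{e9}) follow from (\ref{e4}), from $T_j\leq C_0^{\,j}T_0$, and from the boundedness of $g^{MN}$ near $q$. This proves (B).

Next let $M=\mathbb{R}\times\Sigma$ be static, with
\[
ds^2=N^2dt^2-h,
\]
where $N>0$ is a function and $h$ a Riemannian metric on the connected manifold $\Sigma$. We complete $\Sigma$ as a metric space using the metric $N^2h$, and let $\rho$ be the distance to the set of added points ($\rho=\infty$ if there are none). Given finitely many Killing tensors $K_\nu$, and a smooth function $\psi$ with ${\rm Ric}(v,v)\geq(v^M\partial_M\psi)^2$ for all timelike $v$, define
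\begin{equation}
\Theta=\sum_\nu|{\rm tr}\,K_\nu|+\exp|\psi| .
\label{e11}
\end{equation}
The last term may be omitted, and then no condition on the Ricci tensor is needed.

\medskip
\noindent{\bf (C)} {\it If there are constants $c,k>0$ such that $\Theta\geq c\rho^{-k}$ wherever $\rho$ is sufficiently small, then the static spacetime $M$ has no continuous extension.}
\medskip

Suppose that there is an extension, and apply (B) with $\delta\leq1/C_0$. The energy $E_j=N^2dt(u_j)$ is constant on $\gamma_j$, and its square comes from the Killing tensor $N^4dt^2$. So $E_j^2\leq C\,C_0^{\,j}$. The normalization of $u_j$ reads
\[
N^2h(u_j,u_j)=E_j^2-N^2\leq E_j^2 .
\]
The projection of $\gamma_j$ to $\Sigma$ therefore has length at most $|E_j|\ell_j\leq C\delta^{j/2}$ in the metric $N^2h$, and the projected broken geodesic converges in the completion. If its limit were in $\Sigma$, then $N$ would be bounded away from zero along it. The changes of $t$ along the $\gamma_j$ would be at most $C|E_j|\ell_j$, hence summable, and the $z_j$ would converge in $M$, contrary to (B). The limit is thus an added point, and
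\begin{equation}
\rho(z_j)\leq C\delta^{j/2}.
\label{e12}
\end{equation}
If $\psi$ is present, the Schwarz inequality and (\ref{e6}) give $|\psi(z_{j+1})-\psi(z_j)|^2\leq\int_0^1(d\psi/d\lambda)^2d\lambda<1$. Together with (\ref{e9}) this yields
\begin{equation}
\Theta(z_j)\leq C\,C_1^{\,j},\qquad C_1=\max\{C_0,3\}.
\label{e13}
\end{equation}
The hypothesis of (C), with (\ref{e12}) and (\ref{e13}), requires $\delta^{-kj/2}\leq C\,C_1^{\,j}$ for all large $j$. Since $C_1$ is independent of $\delta$, we may take $\delta$ so small that $\delta^{-k/2}>C_1$. This contradiction proves (C).

It remains to apply (C) to the solutions (\ref{e1}). For a factor of a warped product with metric $h_i$ and scale factor $B$, the tensor $B^4h_i$ gives the conserved squared momentum along that factor. Accordingly
\[
A^{2a}dt^2,\qquad r^4A^{2b}d\Omega_d^2,\qquad A^{2a_i}h_i
\]
are Killing tensors. The field equation allows us to use the scalar field $\psi$ in (\ref{e11}), so
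\begin{equation}
\Theta=A^a+d\,r^2A^b+\sum_ip_iA^{a_i}+A^{-|a_\psi|/2}.
\label{e14}
\end{equation}
By (\ref{e3}), a solution which is not exceptional has $\Theta\geq cA^{-\alpha}$ for some $c,\alpha>0$.

To compare $A$ with $\rho$, choose $l>0$ with $2l\geq a+b+1$. Then $N^2h\geq A^{a+b-1}dr^2\geq A^{2l-2}dr^2$. Since $dA/dr$ is bounded, $A^l$ is a Lipschitz function for the metric $N^2h$, and it extends to the completion. On any region $r\geq r_1>2r_0$ the metric $N^2h$ is uniformly equivalent to $dr^2+r^2d\Omega_d^2+\sum h_i$, which is complete there. Hence $A^l$ vanishes at every added point, and $A^l\leq C\rho$. It follows that $\Theta\geq c'\rho^{-\alpha/l}$, and (C) proves the Theorem.

The criterion reaches beyond the family (\ref{e1}), (\ref{e2}) in two ways. First, when one of $a,b,a_i$ is negative, the last term of (\ref{e14}) can be dropped and no field equation is used. So the 4d Brans-Dicke metrics with $n\leq-1$ have no continuous extension, although their Kretschmann scalar stays finite at $r=2r_0$ \cite{CL}.

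Second, spherical symmetry can be relaxed. For $d=2$, arbitrary real $a,a_i,a_\psi$, and $\psi$ as before, let
\begin{equation}
\begin{gathered}
ds^2=A^adt^2-A^{-\sigma}\hat h-\sum_iA^{a_i}h_i,\\
\hat h=W^{\mu-1}(dr^2+r^2A\,d\theta^2)+r^2A\sin^2\theta\,d\phi^2,
\end{gathered}
\label{e15}
\end{equation}
where $W=r^2A/(r^2A+r_0^2\sin^2\theta)$ and $2\mu=\sigma^2+a^2+\sum p_ia_i^2+a_\psi^2$. The field equations reduce to $\hat\Delta\ln A=0$ and ${\rm Ric}(\hat h)=\frac\mu2(d\ln A)^2$. These involve only $\mu$, and they are the equations satisfied by the Zipoy-Voorhees vacuum metric \cite{ZV} with parameter $\sqrt\mu$. The spherical case is $\mu=1$. Since $4A/5\leq W\leq1$, the bound $A^l\leq C\rho$ holds again for large enough $l$, and all terms of (\ref{e14}) except that of the sphere remain available. Thus (\ref{e15}) has no continuous extension if $a_\psi\neq0$ or if one of $a,a_i$ is negative.

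Neither exception in the Theorem can be dropped. The Schwarzschild brane extends analytically through its horizon, and the bubble closes off smoothly at $r=2r_0$ when $F_j$ is a circle of length $8\pi r_0/(d-1)$. For other lengths the bubble has a conical singularity with bounded curvature, about which we make no claim. In particular, for one flat internal space with $p\geq2$, the Schwarzschild brane is the only vacuum solution of the family with a continuous extension. We conclude that, apart from the bubble, the naked singularities of the neutral dilatonic solutions survive the lift to ($4+p$) dimensions even when nothing more than continuity is asked of the metric.

\end{document}
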